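# Tame pencils in characteristic two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth projective variety over an algebraically closed field of characteristic $2$, and let $D$ be a strict normal crossings divisor on $X$. In odd dimension, Lefschetz pencils on $X$ have wild monodromy. Sugiyama and Yasuda showed that every curve is nevertheless a tame cover of the projective line. We extend their theorem to all dimensions: after blowing up, $(X,D)$ admits a log smooth morphism to $\mathbf P^1$. The main new ingredient is a reciprocity law for the Schwarzian derivative.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p$. A *pair* $(X,D)$ consists of a smooth, connected, projective $k$-variety $X$ of dimension $n\ge1$ and a strict normal crossings divisor $D$, possibly empty.

**Definition 1.1.** A *tame pencil* on $(X,D)$ consists of a birational morphism $\rho:X'\to X$ from a smooth projective variety, a surjective morphism $f:X'\to\mathbf P^1$ and a finite set $\Sigma\subset\mathbf P^1$, such that $D'=\rho^{-1}(D)\cup f^{-1}(\Sigma)$ has strict normal crossings and $f:(X',D')\to(\mathbf P^1,\Sigma)$ is log smooth.

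For $n=1$ this amounts to a tamely ramified cover of $\mathbf P^1$. In general, the generic fibre has logarithmic good reduction at every place of $k(\mathbf P^1)$, so its $\ell$-adic cohomology is tamely ramified by a theorem of Nakayama [Na, Corollary 0.1.1].

Does every pair admit a tame pencil? If $p\neq2$, one can blow up a Lefschetz pencil: see Fulton [Fu] for curves, Deligne–Katz [SGA7, XV and XVII] for higher dimensions, and Esnault–Kerz [EK] for stratified pencils. The same works if $p=2$, $n$ is even and $D=\emptyset$.

If $p=2$ and $n$ is odd, this construction fails. For $n\geq3$, blowing up an ordinary quadratic point creates a component of multiplicity $2$ whose open stratum has Euler characteristic $1$. Smeets [Sm, Proposition 5.1] showed that this Euler characteristic vanishes in a log smooth fibre. No other model helps, since the local monodromy is a reflection and hence wild.

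Even for curves the question remained open until the work of Sugiyama–Yasuda [SY]. Their theorem was extended to finite base fields by Kedlaya–Litt–Witaszek [KLW]. As far as we know, the question was open in every odd dimension $n\geq3$, and for pairs in every dimension $n\ge2$. We settle all these cases.

**Theorem 1.2.** *Let $p=2$. Every pair $(X,D)$ admits a tame pencil. If $n\ge2$, it can be chosen with connected fibres.*

**Corollary 1.3.** *Let $p=2$ and let $(X,D)$ be a pair.*

1. *There is a pencil as above with the following property. For every odd $m$ and every local system $\mathcal L$ of finite $\mathbf Z/m$-modules on $X\setminus D$ which is tame along $D$, the cohomology of $\rho^*\mathcal L$ on the geometric generic fibre of $X'\setminus D'\to\mathbf P^1$ is everywhere tamely ramified.*
2. *If $k=\overline{\mathbf F}_2$, there is a tame pencil with $\Sigma=\{0,1,\infty\}$.*

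The second statement extends the existence part of the tame Belyi theorem of [SY]. The hypothesis on $k$ cannot simply be dropped, as [KLW] contains a curve over a perfect field with no tame map to $\mathbf P^1$. Our pencils are not claimed to have smooth base locus on $X$.

To prove the theorem, we take a general map $\pi:X\dashrightarrow\mathbf P^2$ and look for a function $f=\Phi\circ\pi$. The task is then to find a rational function $\Phi$ on the plane which is tame along the smooth locus of a discriminant curve $\Delta$. The theorem of [SY] does not provide one, because a tame function on the normalization need not descend to $\Delta$. In characteristic $2$, the curve $\Delta$ has branches such as $(t^4+t^7,\,t^6+t^9)$. On such a branch, the Schwarzian derivative $At^{-4}+B+\cdots$ of an admissible function satisfies
$$A=a^2,\qquad B=\beta+a^2\beta^2,\qquad \beta=b+ca. \tag{1}$$
Here $b,c$ are fixed and $a$ is free. We obtain a nonlinear Mittag-Leffler problem with as many conditions as parameters. It can be solved because (1) gives $AB=(a^2\beta)+(a^2\beta)^2$, while globally the sum of the products $AB$ is zero.

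In §2 we express log smoothness in terms of logarithmic forms and resolve two kinds of singular points. The reciprocity law and an approximation theorem for tame functions are proved in §3. General maps to the plane are studied in §4, and the pencil is constructed in §5.

## 2. Preliminaries on logarithmic forms

### 2.1. Notation

From now on $p=2$. Points are closed, and local coordinates are formal. The *strata* of $(X,D)$ are $X$ and the irreducible components of the intersections of components of $D$. A *corner* is a stratum of dimension $0$. We write
$$Q(u)=u_1u_2+\dots+u_{2m-1}u_{2m}\qquad(m\ge0).$$

The *Hessian* of a power series $h$ of order at least $2$ is the alternating bilinear form attached to its quadratic part. We use the usual *splitting lemma*: if the Hessian of $h(u,v)$ is nondegenerate in the variables $u$, a change of coordinates fixing $v$ transforms $h$ into $Q(u)+g(v)$. This follows by successive approximation, because the partial derivatives of $Q$ generate the ideal $(u)$. If the $4$-jet of $h$ already has this form, the process leaves it unchanged.

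### 2.2. Good functions

**Definition 2.1.** Let $E$ be a strict normal crossings divisor on a smooth variety. A nonzero rational function $g$ is *good* at a point $P$, with respect to $E$, if $E'=E\cup|\operatorname{div}g|$ has normal crossings at $P$ and the section $\operatorname{dlog}g$ of $\Omega^1(\log E')$ does not vanish at $P$.

The nonvanishing is automatic on components of odd multiplicity. On those of even multiplicity, it is the condition related to log smoothness in [Sm, §5] and [MS, §2]. The following properties are immediate.

- (a) Goodness is an open condition, and it can be checked after completion.
- (b) It is preserved when components of $E$ are removed.
- (c) It is preserved by blowing up a stratum of $E'$ and replacing $E$ by its inverse image, since $\Omega^1(\log E')$ pulls back to the new logarithmic cotangent bundle.
- (d) Let $Y$ be the smallest stratum of $E$ through $P$, and let $g$ be regular at $P$. If $g|_Y$ is a submersion at $P$, then $g-g(P)$ is good at $P$. Conversely, if $g$ is good at $P$ and $g(P)\ne0$, then $g|_Y$ is a submersion at $P$.

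**Lemma 2.2.** *Let $f$ be a nonconstant rational function on a pair $(X,D)$. Assume that:*

1. *at each point where $f$ is defined as a map to $\mathbf P^1$, some $g\in\mathrm{PGL}_2(k)\cdot f$ is good;*
2. *each connected component of the indeterminacy locus has a neighbourhood on which some $g\in\mathrm{PGL}_2(k)\cdot f$ is good and $D\cup|\operatorname{div}g|$ has strict normal crossings.*

*Then $f$ defines a tame pencil.*

*Proof.* Near each component in (2), separate the zeros of $g$ from its poles by repeatedly blowing up intersections of a zero component and a polar component, both of maximal multiplicity. The centres lie over the given component. By (c), we may therefore assume that $f$ is a morphism satisfying (1).

By (a), (d) and quasi-compactness, $f$ is a submersion on all strata outside the fibres over a finite set $\Sigma$. At every point, the pullback of a local parameter of $\mathbf P^1$ is good. Hence $D'=D\cup f^{-1}(\Sigma)$ has normal crossings, and
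$$f^*\Omega^1_{\mathbf P^1}(\log\Sigma)\longrightarrow\Omega^1_X(\log D')$$
vanishes nowhere. Thus $f$ is log smooth [Ka, Proposition 3.12]. Blowing up strata of $D'$ makes the crossings strict, and these blow-ups are log étale. ∎

### 2.3. Two local models

**Lemma 2.3.** *On $\mathbf A^n$, with coordinates $u_1,\dots,u_{2m},x_1,\dots,x_r$, let $f$ be one of the functions*
$$Q(u)+x_1^e+x_2+\dots+x_r\qquad(e\text{ odd},\ r\ge0), \tag{I}$$
$$\bigl(Q(u)+x_1^2+x_2+\dots+x_r\bigr)/x_1\qquad(r\ge1). \tag{II}$$
*There is a sequence of blow-ups $W\to\mathbf A^n$, with smooth centres over the origin, with the following properties. The exceptional divisors and the strict transforms of the hyperplanes $x_i=0$ form a strict normal crossings divisor $E$. At every point over the origin, $f$ is good with respect to $E$, and the part of $\operatorname{div}f$ not contained in $E$ is smooth.*

*Proof.* In case (II), put $e=2$. Let $I=(u)^2+(x_1^e,x_2,\dots,x_r)$. We first make $I$ invertible, equivariantly for $\mathrm{GL}_{2m}\times\mathbf G_m^r$.

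If $r=0$, blow up the origin. Otherwise, consider the monomial ideal $(s^2,x_1^e,x_2,\dots,x_r)$ on $\mathbf A^{r+1}$, omitting $s$ if $m=0$. It becomes invertible after blowing up a sequence of torus orbit closures over the origin. This is a combinatorial statement, which follows for instance from functorial principalization over $\mathbf C$ [Ko, Chapter 3].

Perform the same blow-ups on $\mathbf A^n$, with $\{u=0\}$ in the role of $\{s=0\}$. By induction, the result is covered by charts of two kinds: toric charts in which the strict transform of $s$ is replaced by $2m$ coordinates, and products of the other toric charts with $\mathbf A^{2m-1}$. The final monomial generator does not involve the strict transform of $s$. So $I$ becomes invertible, and $E$ has strict normal crossings.

Let $P\in W$ lie over the origin. One of the monomials $u_j^2,x_1^e,x_2,\dots,x_r$ generates $I$ at $P$. Let $M$ be this monomial in case (I), and its quotient by $x_1$ in case (II). Then $f=MH$ with $H$ regular at $P$, and $\operatorname{div}M$ is supported on $E$ near $P$.

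The Lie algebra of $\mathrm{GL}_{2m}\times\mathbf G_m^r$ contains a vector field $\xi$ with $\xi f=M$:

- for $u_j^2$, take $u_j\partial_{u_{j'}}$, where $u_ju_{j'}$ occurs in $Q$;
- for $x_i$ with $i\geq2$, take $x_i\partial_{x_i}$;
- for $x_1^e$, take $x_1\partial_{x_1}$ in case (I), and $\sum_i x_i\partial_{x_i}+\sum_j u_{2j}\partial_{u_{2j}}$ in case (II).

By equivariance, $\xi$ is regular on $W$ and tangent to $E$. Hence $\xi M/M$ is regular at $P$, and
$$\xi H+(\xi M/M)H=1.$$
If $H(P)\neq0$, then $\langle\operatorname{dlog}f,\xi\rangle=1/H$ is a unit. If $H(P)=0$, then $\xi H$ is a unit. In that case $\{H=0\}$ is smooth and transversal to the strata of $E$, and $\operatorname{dlog}f$ has residue $1$ along it. In both cases $f$ is good. ∎

Since the centres lie over the origin, the lemma applies to any function which has the form (I) or (II) in formal coordinates at a point.

## 3. The Schwarzian derivative and a reciprocity law

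Let $K$ be either $k((t))$ or the function field of a smooth, connected, projective curve $C$. For $\varphi,\psi\in K\setminus K^2$, write $\varphi\sim\psi$ if they lie in the same orbit under $\mathrm{PGL}_2(K^4)$. Given any $t\in K\setminus K^2$, expand $\varphi=F_0+F_1t+F_2t^2+F_3t^3$ with $F_i\in K^4$, and put
$$S_t(\varphi)=\frac{F_2^2+F_1F_3}{F_1^2+F_3^2t^4}\in K^4. \tag{2}$$
The denominator is $(d\varphi/dt)^2$. Up to normalization this is the invariant of [SY], which Hoshi identified as a Schwarzian derivative (see [KLW, §4]). Following [SY], a Laurent series is *pseudo-tame* if the smallest exponent occurring in it which is not divisible by $4$ is odd.

The next lemma is due to Sugiyama–Yasuda [SY, §§2–3]. We recall the proof, since we also need it for local fields.

**Lemma 3.1.**

1. *One has $S_t(\psi)=S_\varphi(\psi)\,(d\varphi/dt)^2+S_t(\varphi)$.*
2. *One has $S_t(\varphi)=S_t(\psi)$ if and only if $\varphi\sim\psi$.*
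3. *If $K=k(C)$, every element of $K^4$ is of the form $S_t(\varphi)$.*
4. *If $K=k((t))$, the following are equivalent: $\varphi$ is pseudo-tame; $\varphi$ is equivalent to a uniformizer; $S_t(\varphi)\in k[[t]]$.*

*Proof.* Write $\sum F_i(t+\varepsilon)^i=\varphi+a_1\varepsilon+a_2\varepsilon^2+a_3\varepsilon^3$. Then $S_t(\varphi)=a_3/a_1-(a_2/a_1)^2$, and the first statement follows by composing $3$-jets.

Next, $\varphi\sim t$ holds exactly when $(ct+d)\varphi\in K^4+K^4t$ for some nonzero pair $(c,d)$ in $K^4$. This means $cF_1+dF_2=cF_2+dF_3=0$, which is solvable exactly when $S_t(\varphi)=0$. Together with the first statement, this gives the second. The third follows by applying Tsen's theorem to the conic in $(F_1,F_2,F_3)$ defined by (2).

For the last statement, subtract $F_0$, multiply by a power of $t^4$, and invert if necessary. The order of $\varphi$ then becomes $1$ if $\varphi$ is pseudo-tame, and $2$ otherwise. Expression (2) is regular in the first case and has a pole in the second. ∎

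By [SY, Theorem 1.1], every curve $C$ has a tamely ramified function $\tau:C\to\mathbf P^1$. It is pseudo-tame at every point. Fix distinct points $P_1,\dots,P_N$, and uniformizers $t_i\sim\tau$ in the completed fields at these points.

Let $\Lambda\subset k^N\times k^N$ be the set of $(A,B)$ for which there is an $S\in K^4$ such that $S\,(d\tau)^2$ is regular away from the $P_i$ and
$$S\,(d\tau)^2=\bigl(A_it_i^{-4}+B_i+O(t_i^4)\bigr)(dt_i)^2\quad\text{at }P_i.$$
The following reciprocity law resembles the construction of isotropic subspaces in Mumford's work on theta characteristics [Mu].

**Proposition 3.2.** *The set $\Lambda$ is a linear subspace of dimension $N$, and $\sum_iA_iB_i=0$ on $\Lambda$.*

*Proof.* Derivatives are squares, so $\operatorname{div}(d\tau)=2\Theta$. Put $Z=\sum P_i$ and $S=\sigma^4$. Up to a Frobenius twist, $\Lambda$ is $H^0(\Theta+Z)/H^0(\Theta-Z)$. This has dimension $N$ by Riemann–Roch.

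Fix $\sigma$ and work in the completion of $K$ at some point. For a non-square $t$, write
$$\sigma\sqrt{d\tau/dt}=s_0^2+s_1^2t,\qquad \omega_t=s_0s_1\,dt.$$
Replacing $t$ by $t+h^4$, by $h^4t$ or by $1/t$ replaces $(s_0,s_1)$ by
$$(s_0+h^2s_1,\ s_1),\qquad (s_0/h,\ s_1/h^3),\qquad (ts_1,\ ts_0),$$
respectively. The first substitution adds the exact form $d(h^2s_1^2t)$ to $\omega_t$, and the other two fix $\omega_t$. These substitutions generate the group. So $\operatorname{Res}\omega_t$ depends only on the equivalence class of $t$.

We can therefore compute each residue of the global form $\omega_\tau$ with a uniformizer $t\sim\tau$. Away from the $P_i$, both $s_0$ and $s_1$ are regular. At $P_i$ we have $s_0=B_i^{1/8}+\cdots$ and $s_1=A_i^{1/8}t_i^{-1}+\cdots$. The residue theorem gives $\sum(A_iB_i)^{1/8}=0$. ∎

This is enough to solve the equations (1).

**Proposition 3.3.** *For all $b,c\in k^N$ there is an $a\in k^N$ such that the vector*
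$$A_i=a_i^2,\qquad B_i=\beta_i+a_i^2\beta_i^2,\qquad\text{where }\beta_i=b_i+c_ia_i,$$
*belongs to $\Lambda$.*

*Proof.* Let $W$ be the first projection of $\Lambda$. By Proposition 3.2, $\Lambda\cap(0\times k^N)=0\times W^\perp$. Hence there is a linear map $M:W\to W^*=k^N/W^\perp$, with $\langle A,MA\rangle=0$, such that
$$\Lambda=\{(A,B):A\in W,\ \overline B=MA\}.$$
Let $W'$ be the linear subspace of those $a$ for which $a^2:=(a_i^2)_i$ lies in $W$. Consider the homomorphism of algebraic groups
$$\Psi:W'\to W^*,\qquad \Psi(a)=\overline{(c_ia_i+b_i^2a_i^2+c_i^2a_i^4)_i}+M(a^2).$$
We must show that $\overline b$ lies in its image.

Suppose that it does not. The cokernel of $\Psi$ is a vector group, so some additive polynomial
$$\ell(B)=\sum_{j=0}^J\langle w_j,B\rangle^{2^j}\qquad(w_j\in W)$$
satisfies $\ell\circ\Psi=0$ and $\ell(\overline b)\ne0$. Let $\theta$ be an indeterminate and put $A=\sum_j\theta^{2^{J+1-j}}w_j$. Then $A=a^2$ with $a\in W'\otimes k[\theta]$. Put $B=\overline b+\Psi(a)$.

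We compute modulo the subgroup $\{h^2+h: h\in k[\theta]\}$, so that every polynomial is congruent to its square. On the one hand,
$$\langle A,B\rangle\equiv\theta^{2^{J+1}}\ell(B)=\theta^{2^{J+1}}\ell(\overline b)\equiv\lambda\theta$$
for some $\lambda\neq0$. On the other hand,
$$\langle A,B\rangle=\sum_i\bigl(a_i^2\beta_i+(a_i^2\beta_i)^2\bigr)+\langle A,MA\rangle\equiv0.$$
But a polynomial of degree one is not of the form $h^2+h$. ∎

We also need to pass from pseudo-tame to tame functions while keeping control of finitely many jets. We adapt the cubing argument of [SY, §4].

**Proposition 3.4.** *Let $T\subset C$ be finite, and let $\psi\in K\setminus K^2$ be pseudo-tame outside $T$. For $P\in T$, let $\varphi_P\sim\psi$ be an element of the maximal ideal $\mathfrak m_P$ of $\widehat{\mathcal O}_{C,P}$. For every $\nu\geq1$ there is a $\varphi\in K\setminus K^2$ with $\varphi\equiv\varphi_P\bmod\mathfrak m_P^\nu$ for all $P\in T$, and with odd ramification index at every point outside $T$.*

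*Proof.* Fix a point $\infty\notin T$ and let $R=\mathcal O(C\setminus\{\infty\})$. Let $g_P$ be a cube root of $1+\varphi_P$. Since $g_P=g_P^4/g_P^3$, we have $g_P\sim\psi$. Weak approximation on the entries of a matrix gives a function $g\sim\psi$ with a simple pole at $\infty$ and with $g\equiv g_P\bmod\mathfrak m_P^\nu$ on $T$.

Multiply $g$ by the fourth power of a suitable element of $R$ which is $1$ modulo each $\mathfrak m_P^\nu$. In this way we arrange that $g\in R$, with a pole of arbitrarily large odd order $d$ at $\infty$.

Now fix a base point free divisor $M\infty-\nu T$ and take $d>4M$. Add to $g$ the fourth power of a general element of $H^0(M\infty-\nu T)$. This preserves $dg$ and the previous properties. It also ensures that $g$ and $dg$ have no common zero outside $T$.

Let $P\notin T$ be a zero of $dg$, of order $2r_P$. Since $g^3\sim\psi$ is pseudo-tame at $P$, there is an $h_P\in\widehat{\mathcal O}_{C,P}$ such that $g^3+h_P^4$ has order $2r_P+1$. Choose $h\in R$ with $h\equiv h_P\bmod\mathfrak m_P^{r_P}$ at these points, and with $h\equiv1\bmod\mathfrak m_P^\nu$ on $T$.

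We have $\sum r_P\le d/2+O(1)$. By Riemann–Roch, $h$ can be chosen with a pole of order at most $d/2+O(1)$, where the constants do not depend on $d$. For large $d$, this order is less than $3d/4$.

Put $\varphi=g^3+h^4$. It has the required jets on $T$. Its ramification index is $3d$ at $\infty$, and $2r_P+1$ at the points just considered. At the remaining points, $d\varphi=g^2dg$ vanishes only at simple zeros of $g$, where the index is $3$. ∎

## 4. Maps to the plane and their cusps

Let $\pi:Y\to\mathbf P^2$ be a morphism, with $Y$ smooth of dimension $d\ge1$. A point is *critical* if $d\pi$ is not surjective there; thus every point of a curve is critical. At a point where $d\pi$ has rank one, choose coordinates $(x,y)$ on the plane such that $\pi^*y$ has order at least $2$. The Hessian of $\pi^*y$ is well defined up to a scalar.

**Definition 4.1.** If $d$ is even, such a point is *nondegenerate* if the Hessian is nondegenerate.

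If $d$ is odd, it is *nondegenerate*, or a *fold*, if the Hessian is nondegenerate on $\ker d\pi$. It is a *cusp* if, in suitable coordinates, $\pi=(x,\,Q(u)+g(x,z,w))$ with
$$g=xw+a_1x^2+a_2z^2+a_3w^2+a_4w^3+a_5z^2w+a_6z^3+a_7xzw+a_8zw^3+\cdots \tag{3}$$
and
$$a_2\,a_6\,(a_4a_7+a_8)\,(a_2a_4+a_3a_5)\ne0. \tag{4}$$
The dots stand for the other monomials of degree at least $3$, excluding $zw^2$.

At a fold, the splitting lemma gives $\pi=(x,Q(u)+r(x))$. The critical locus is then a smooth curve, on which $\pi$ is an immersion. If its image is $\{y=0\}$, then $r=0$.

Critical loci of general maps can be singular in characteristic $2$; see Braune [Br]. For maps to the plane we need the precise shape of the singular branch.

**Lemma 4.2.** *At a cusp, the critical locus is a unibranch curve. For any uniformizer $t$ of its normalization,*
$$x=x_4t^4+x_6t^6+x_7t^7+\cdots,\qquad y=y_4t^4+y_6t^6+y_8t^8+y_9t^9+\cdots,$$
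*with $x_7\,y_6\,y_9\,(x_4y_6+x_6y_4)\ne0$.*

*Proof.* Give $x,z,w$ the weights $4,3,2$. The critical locus is $u=g_z=g_w=0$. Modulo terms of weight greater than $6$,
$$g_w=x+a_4w^2+a_5z^2,\qquad g_z=a_6z^2+a_7xw+a_8w^3.$$
Eliminating $x$ leaves an equation with initial form $a_6z^2+(a_4a_7+a_8)w^3$. So there is one branch, on which $z=z_3t^3+\cdots$ and $w=w_2t^2+\cdots$ with $z_3w_2\neq0$.

Along this branch, $g_{wx}$ is a unit, $g_{zx}$ has order at least $2$, and $g_{zw}=a_7x+a_8w^2+\cdots$ has order $4$. Since $g_{zz}=g_{ww}=0$, differentiating the equations with respect to $t$ gives
$$g_{wx}x'=g_{zw}z',\qquad g_{zw}w'=g_{zx}x'.$$
Thus $x'$ has order $6$, and $w$ has no term in $t^3$. Moreover $y'=g_xx'$ has order $8$.

Finally, $xw+a_4w^3=O(t^8)$. Modulo $t^7$ we therefore have
$$x=a_4w_2^2t^4+a_5z_3^2t^6,\qquad y=a_3w_2^2t^4+a_2z_3^2t^6.$$
The remaining inequalities follow from (4). ∎

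We can now produce the local Schwarzian derivatives described by (1).

**Lemma 4.3.** *In the situation of Lemma 4.2, there are $b,c\in k$ with the following property. Let $a\in k$, put $\beta=b+ca$, and let*
$$R=a^2t^{-4}+(\beta+a^2\beta^2)+O(t^4)$$
*be an element of $k((t^4))$. Then $R=S_t\bigl(\Phi(x(t),y(t))\bigr)$ for some $\Phi\in x+ky+(x,y)^2\subset k[[x,y]]$.*

*Proof.* The restriction of any such $\Phi$ has the form $\varphi=\varphi_4t^4+\varphi_6t^6+\varphi_7t^7+\cdots$, with $\varphi_7=x_7$. By (2),
$$S_t(\varphi)=t^{-4}\cdot\frac{\varphi_6^2+\varphi_7\varphi_9\,t^4+(\varphi_{10}^2+\varphi_9\varphi_{11}+\varphi_7\varphi_{13})\,t^8+\cdots}{\varphi_7^2+\varphi_9^2\,t^4+\varphi_{11}^2\,t^8+\cdots}. \tag{5}$$
Its first two coefficients are $a^2$ and $\beta+a^2\beta^2$, where $a=\varphi_6/\varphi_7$ and $\beta=\varphi_9/\varphi_7$. For $\Phi=x+\mu y$ we get
$$a=(x_6+\mu y_6)/x_7,\qquad\beta=(x_9+\mu y_9)/x_7.$$
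So $a$ is arbitrary and $\beta$ is an affine function of $a$. This defines $b$ and $c$. It remains to adjust the coefficients of $t^{4j}$ for $j\geq1$, one at a time.

For $j=1$, add $\varepsilon\Phi y$ to $\Phi$, with $\varepsilon\in k$. This fixes $\varphi_6,\varphi_7,\varphi_9$. It changes $\varphi_{10},\varphi_{11},\varphi_{13}$ by $\varepsilon$ times
$$\varphi_4y_6+\varphi_6y_4,\qquad \varphi_7y_4,\qquad \varphi_9y_4+\varphi_7y_6+\varphi_4y_9,$$
respectively. By (5), the coefficient of $t^4$ changes by
$$\varphi_7^{-2}\bigl(\varepsilon^2\varphi_4^2y_6^2+\varepsilon\varphi_7(\varphi_7y_6+\varphi_4y_9)\bigr).$$
This polynomial in $\varepsilon$ is nonconstant whether or not $\varphi_4=0$, so it takes every value.

Now let $j\ge2$. By Lemma 4.2 there are linear forms in $x,y$ of orders $4$ and $6$ in $t$. Let $m_j$ be a monomial in them of order $2j$, and add $\varepsilon m_j^2y$ to $\Phi$.

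The series $m_j^2y$ has order at least $4j+4$, and its derivative has order exactly $4j+8$. Write it as $\sum_{i=0}^3D_it^i$ with $D_i\in k[[t^4]]$. Then
$$\operatorname{ord}D_1=4j+8,\qquad\operatorname{ord}D_2\geq4j+4,\qquad\operatorname{ord}D_3\ge4j+8.$$
We also have $\operatorname{ord}F_3=4$ and $\operatorname{ord}F_1\ge8$. So the numerator of (2) changes by $\varepsilon D_1F_3$, of order $4j+12$, plus terms of higher order. The change in the denominator affects $S_t(\varphi)$ only in orders at least $8j$.

Thus $S_t(\varphi)$ changes by $\varepsilon\kappa t^{4j}+O(t^{4j+4})$ with $\kappa\neq0$. As $m_j\to0$ in $k[[x,y]]$, the process converges. ∎

**Lemma 4.4.** *Let $d\geq3$ be odd. Among the $4$-jets of germs $(\mathbf A^d,0)\to(\mathbf A^2,0)$, those of rank one which are not folds form an irreducible subvariety $J$ of codimension $d$. Every germ whose $4$-jet lies in a certain dense open subset of $J$ is a cusp.*

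*Proof.* Linear maps of rank one form a single orbit, of codimension $d-1$. Over this orbit, $J$ is defined by a Pfaffian, which is an irreducible polynomial. This proves the first assertion.

For a general jet in $J$, the Hessian has corank $2$ on $\ker d\pi$. The jet is then equivalent to $(x,Q(u)+g(x,z,w))$, where $g$ has order at least $2$ and no term $zw$.

For general such $g$, a linear change of $z,w$ turns the quadratic terms linear in $x$ into $xw$, and the coefficient of $z^3$ is nonzero. A substitution $z\mapsto z+\kappa w$ then removes $zw^2$. This gives the form (3).

Jets of the form (3) make up an affine space, in which (4) defines a dense open subset. The translates of this subset under changes of coordinates therefore form a dense constructible subset of $J$. By the last assertion about the splitting lemma in §2.1, every germ with such a $4$-jet is a cusp. ∎

For a morphism $\pi:X\to\mathbf P^2$ and a stratum $Y$ of positive dimension, let $C_Y$ be the critical locus of $\pi|_Y$. Let $\mathcal C$ be the *disjoint* union of the $C_Y$.

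**Proposition 4.5.** *Let $(X,D)$ be a pair with $n\ge2$. At each corner, fix coordinates in which $D=\{x_1\cdots x_n=0\}$. After blowing up a smooth, possibly empty subvariety of codimension $3$ transversal to all strata, there is a morphism $\pi:X\to\mathbf P^2$ with the following properties.*

1. *Each $C_Y$ has dimension at most one, and $\pi|_Y$ has rank one along it. There are finitely many degenerate points, and for $\dim Y$ odd these are cusps.*
2. *At each corner $P$, one has $\pi\equiv(\sum x_i,\sum\lambda_ix_i)\bmod\mathfrak m_P^n$ in affine coordinates centred at $\pi(P)$, with distinct $\lambda_i\in k$. The only points of $\mathcal C$ over $\pi(P)$ are the copies of $P$ on the $n$ one-dimensional strata through $P$.*
3. *Every other fibre of $\mathcal C\to\mathbf P^2$ has at most two points, and only finitely many have two. A fibre with two points contains no cusp. If both points are folds, the images of the two differentials are distinct lines.*

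*Proof.* Take a sufficiently high power of a very ample line bundle. Let $V$ be the affine space of triples of sections with fixed jets at the corners. We choose these jets so that the congruences in (2) hold and the corners have distinct images.

The $4$-jets of a member of $V$ at any three other distinct points can be prescribed arbitrarily. Where the triple does not vanish, the map from its jet to the jet of $\pi$ is smooth and surjective. Consider a condition of codimension $c$ on the jets at up to three points, moving in a family of dimension $d$. For a general member of $V$, it holds on a set of dimension at most $d-c$. We use only this dimension count.

On a stratum of dimension $d\ge1$, a nontransversal base point and a point of rank zero both impose more than $d$ conditions. So neither occurs. After blowing up the base locus, $\pi$ is a morphism, and it is a submersion on each stratum along the exceptional divisor.

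Let $P$ be a critical point which is not a corner, and let $Y$ be the smallest stratum through $P$. The strata for which $P$ is critical are those whose tangent space is killed by $d(\pi^*y)$. There is a largest one, $Y'$. Being critical for $Y'$ imposes $\dim Y'-1$ conditions, while $P$ moves in $Y$.

Hence a critical point depends on at most one parameter. It loses one parameter for each unit of $\dim Y'-\dim Y$. It loses another if it is degenerate. By Lemma 4.4, it loses a further one if it is a degenerate point of an odd-dimensional stratum and is not a cusp.

This proves (1). It also shows that $Y'\neq Y$ at only finitely many points. There $\dim Y'=\dim Y+1$, and the two corresponding points of $\mathcal C$ are nondegenerate.

Finally, prescribing the image of a point imposes two conditions, and so does requiring two distinct points to have the same image. Equality of the two image lines imposes one more. So no additional critical point maps to the image of a corner, and no three distinct critical points share an image. Only finitely many pairs share an image, and these satisfy none of the extra conditions above. This proves (2) and (3). ∎

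## 5. Proof of the main theorem

For $n=1$, Theorem 1.2 follows from [SY, Theorem 1.1]. Assume that $n\geq2$.

Choose a tame function $\tau_Y$ on each one-dimensional stratum $Y$. At each corner, choose the coordinates so that the restriction of $x_i$ to the $x_i$-axis $Y$ is equivalent to $\tau_Y$. This is possible by Lemma 3.1(4). Apply Proposition 4.5 with these coordinates.

Let $\Delta\subset\mathbf P^2$ be the reduced union of the $\pi(C_Y)$ with $\dim Y$ odd. Let $\Delta^{\mathrm{ev}}$ be the corresponding union for $\dim Y$ even. Let $T$ be the finite set consisting of the images of degenerate points and the points with several preimages in $\mathcal C$. It contains $\Delta\cap\Delta^{\mathrm{ev}}$.

The normalization $\widetilde\Delta$ is the disjoint union of the normalizations of the $C_Y$ with $\dim Y$ odd. The singular points of $\Delta$ lie in $T$. They are nodes, images of cusps, and ordinary $n$-fold points at the images of corners. No point of $\mathcal C$ on an even-dimensional stratum lies over them.

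**Proposition 5.1.** *There is a morphism $\varphi:\Delta\to\mathbf P^1$ with the following properties. At every point of $\widetilde\Delta$ other than a cusp, its ramification index is odd, and equals $1$ if the point lies over $T$. At the image of a cusp, $\varphi$ is the restriction of an element of $x+ky+(x,y)^2$.*

*Proof.* Let $C$ be a component of $\widetilde\Delta$. If $C$ is a one-dimensional stratum $Y$, put $\psi=\tau_Y$.

Otherwise, let $P_1,\dots,P_N$ be the cusps on $C$. Choose a tame function $\tau$ on $C$ and uniformizers $t_i\sim\tau$. Lemma 4.3 provides constants $b_i,c_i$. Proposition 3.3 then gives a point of $\Lambda$, represented by some $S\in k(C)^4$. By Lemma 3.1(3), we can write $S=S_\tau(\psi)$.

For any local uniformizer $t\sim\tau$ we have $S_t(\psi)=S\,(d\tau/dt)^2$. Hence $\psi$ is pseudo-tame away from the $P_i$. At $P_i$, Lemmas 4.3 and 3.1(2) show that $\psi$ is equivalent to the restriction $\varphi_{P_i}$ of an element of $x+ky+(x,y)^2$.

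At every other point $P\in C$ over $T$, choose a uniformizer $\varphi_P\sim\psi$. At a corner, take the given coordinate $x_i$. Proposition 3.4, with $\nu$ large, gives a function on each component $C$.

These functions descend to $\Delta$, as we check at each singular point.

- At a node, they vanish on both branches.
- At the image of a cusp, $t^\nu k[[t]]$ lies in the square of the maximal ideal of the completed local ring of $\Delta$.
- At the image of a corner, they agree with the first affine coordinate modulo $t^n$ on every branch. The conductor of an ordinary $n$-fold point has exponent $n-1$ on each branch. ∎

We next extend $\varphi$ to the plane.

**Lemma 5.2.** *There are forms $F,G$ of the same positive degree such that $\Phi=F/G$ restricts to $\varphi$ and has the following properties.*

1. *The curves $F=0$ and $G=0$ meet transversally, outside $T\cup\Delta^{\mathrm{ev}}$. At a base point on $\Delta$, the function $\varphi$ is regular and unramified, and $G|_\Delta$ has a simple zero.*
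2. *The critical points of $\Phi$ lie outside $\Delta\cup\Delta^{\mathrm{ev}}$ and have nondegenerate Hessian.*
3. *If $P\in C_Y$ lies over $T$, then $\Phi\circ\pi|_Y$ is a submersion at $P$.*

*Proof.* Write $\varphi=s_1/s_0$, where $s_0,s_1$ generate $\mathcal M=\varphi^*\mathcal O(1)$. For large $d$, let $h$ be a general section of $\mathcal O_\Delta(d)\otimes\mathcal M^{-1}$. Its zeros are simple, and they avoid $T$ and the poles and ramification points of $\varphi$. Lift $hs_1,hs_0$ to forms $F_0,G_0$ of degree $d$. If $\delta$ is an equation of $\Delta$, put
$$F=F_0+\delta F_1,\qquad G=G_0+\delta G_1,$$
with $F_1,G_1$ general.

At a point outside $\Delta$, the $2$-jets of $F$ and $G$ are arbitrary. Being a base point or a critical point imposes two conditions. Being a nontransversal base point or a degenerate critical point imposes three. This gives (1) and (2) outside $\Delta$. Property (3) holds over $T\setminus\Delta$ because the $1$-jet of $\Phi$ is general there.

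The base points on $\Delta$ are the zeros of $h$. At such a point $s$, the form $F-\varphi(s)G$ has zero derivative along $\Delta$, and nonzero normal derivative for general $F_1$. This proves (1).

At a singular point of $\Delta$, the differential of $\Phi$ is determined by $\varphi$. There Proposition 5.1 gives (3), and in particular $d\Phi\ne0$. At any given smooth point of $\Delta$ which is not a base point, the tangential derivative of $\Phi$ is that of $\varphi$, and the normal derivative is general. Applying this at the finitely many ramification points of $\varphi$ and points of $T$ completes the proof. ∎

*Proof of Theorem 1.2.* Put $f=\Phi\circ\pi$. Let $P\in X$, put $s=\pi(P)$, and let $Y$ be the smallest stratum through $P$. Let $v_1,\dots,v_q$ be equations of the components of $D$ through $P$. We determine the local form of $f$.

*Suppose first that $s$ is not a base point.* After a fractional linear transformation, we may assume that $\Phi(s)=0$. If $f|_Y$ is a submersion at $P$, then $f$ is good there. If $P$ is a corner, Lemma 5.2(3) shows that $f=\sum v_i$ after multiplying the $v_i$ by units. This is of type (I).

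There remains the case where $\dim Y\geq1$ and $f|_Y$ is critical at $P$. If $P\notin C_Y$, then $s$ is a critical point of $\Phi$. By Lemma 5.2(2), $f$ is a product of two coordinates independent of the $v_i$. So $f$ is good.

If $P\in C_Y$, then $d\Phi(s)\neq0$ and $s\notin T$. Hence $\pi$ and $f$ are submersions at $P$ on every larger stratum. After multiplying the $v_i$ by units, we have
$$f=f|_Y+v_1+\dots+v_q.$$
If $\dim Y$ is even, then $P$ is nondegenerate, so $f|_Y=Q(u)$.

If $\dim Y$ is odd, then $P$ is a fold, and $\varphi$ has odd ramification index $e\geq3$ at the smooth point $s$ of $\Delta$. Choose a coordinate $x$ on the plane with $x^e|_\Delta=\varphi$, and put $y=\Phi-x^e$. Then $(x,y)$ are coordinates and $\Delta=\{y=0\}$. Hence $\pi|_Y=(x,Q(u))$ and $f|_Y=Q(u)+x^e$.

For either parity, $f$ is of type (I). These points are isolated critical points on their strata, so they are finite in number.

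*Suppose now that $s$ is a base point.* Put $g=f-\varphi(s)$ if $s\in\Delta$, and $g=f$ otherwise. If $P\notin C_Y$, then $g$ is a quotient of two coordinates independent of the $v_i$. So $g$ is good.

If $P\in C_Y$, then $s\in\Delta\setminus T$. The point $P$ is a fold, and it is the only point of $\mathcal C$ over $s$. By Lemma 5.2(1), we can choose a local equation $x$ of $G=0$ which restricts to $\varphi-\varphi(s)$ on $\Delta$. Put
$$y=x\,(\Phi-\varphi(s))-x^2.$$
Again $(x,y)$ are coordinates and $\Delta=\{y=0\}$, so $\pi|_Y=(x,Q(u))$. Since $\pi$ is a submersion on the larger strata, we get $\pi^*y=Q(u)+\sum v_i$ after multiplying the $v_i$ by units. Therefore
$$g=\bigl(Q(u)+x^2+v_1+\dots+v_q\bigr)/x,$$
which is of type (II).

Apply Lemma 2.3 at the finitely many points of types (I) and (II), and replace $D$ by its inverse image. By property (b), the first hypothesis of Lemma 2.2 now holds.

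For each base point $s$, the function $g$ chosen above is good along the entire fibre over $s$, hence on a neighbourhood of it. The components of $D\cup|\operatorname{div}g|$ are smooth along this fibre, so the crossings are strict. The indeterminacy locus lies in these disjoint fibres. Thus the second hypothesis holds as well, and Lemma 2.2 gives a tame pencil.

Finally, the fibre of $\pi$ over a base point contains a point where $\pi$ is a submersion. Near it, blowing up the base locus produces a section of $f$ through smooth points. So $k(f)$ is algebraically closed in $k(X)$, and the fibres of the pencil are connected. ∎

*Proof of Corollary 1.3.* The sheaf $\rho^*\mathcal L$ is tame along $D'$. Consider a proper log smooth scheme over a henselian trait, and a local system of order invertible on the trait which is tame along the boundary. By Nakayama's theorem, wild inertia acts trivially on the cohomology of the open part of the geometric generic fibre with these coefficients ([Na, Theorem 3.2]; see [Il, §§7–8]). Applying this at each point of $\mathbf P^1$ gives (1).

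For (2), enlarge $\Sigma$ to $\mathbf P^1(\mathbf F_q)$ for a suitable $q$. Then compose $f$ with $t\mapsto t^{q-1}$, which is a log étale morphism $(\mathbf P^1,\mathbf P^1(\mathbf F_q))\to(\mathbf P^1,\{0,1,\infty\})$. ∎

## References

[Br] L. Braune, *Critical loci and second-order singularities in arbitrary characteristic*. arXiv:1910.12176.

[EK] H. Esnault, M. Kerz, *Semistable Lefschetz pencils*. Journal für die reine und angewandte Mathematik, doi:10.1515/crelle-2025-0084.

[Fu] W. Fulton, *Hurwitz schemes and irreducibility of moduli of algebraic curves*. Annals of Mathematics 90 (1969), 542–575.

[Il] L. Illusie, *An overview of the work of K. Fujiwara, K. Kato, and C. Nakayama on logarithmic étale cohomology*. Astérisque 279 (2002), 271–322.

[Ka] K. Kato, *Logarithmic structures of Fontaine–Illusie*. Algebraic analysis, geometry, and number theory, Johns Hopkins University Press (1989), 191–224.

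[KLW] K. S. Kedlaya, D. Litt, J. Witaszek, *Tamely ramified morphisms of curves and Belyi's theorem in positive characteristic*. arXiv:2010.01130.

[Ko] J. Kollár, *Lectures on resolution of singularities*. Annals of Mathematics Studies 166, Princeton University Press (2007).

[MS] K. Mitsui, A. Smeets, *Logarithmic good reduction and the index*. arXiv:1711.11547.

[Mu] D. Mumford, *Theta characteristics of an algebraic curve*. Annales scientifiques de l'École Normale Supérieure 4 (1971), 181–192.

[Na] C. Nakayama, *Nearby cycles for log smooth families*. Compositio Mathematica 112 (1998), 45–75.

[SGA7] P. Deligne, N. Katz, *Groupes de monodromie en géométrie algébrique II*. Lecture Notes in Mathematics 340, Springer (1973).

[Sm] A. Smeets, *Logarithmic good reduction, monodromy and the rational volume*. Algebra & Number Theory 11 (2017), 213–233.

[SY] Y. Sugiyama, S. Yasuda, *Belyi's theorem in characteristic two*. Compositio Mathematica 156 (2020), 325–339.
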